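# Secret-Key Generation from Independent Sources: A Game-Theoretic Characterization of Non-Additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent and a base station hold several independent batches of correlated observations and generate a key by two-way public discussion, in the presence of an eavesdropper with side information. This paper determines how the secret-key capacity can depend on the amount taken from each batch. The capacity is always a nonnegative, continuous, concave and homogeneous function of these amounts, and we prove that every such function is realized, to any accuracy, by finite sources. Consequently, the coalitional games formed by independent sources are, up to closure, exactly the nonnegative totally balanced games, and no finite family of additive information measures determines the capacity within any constant factor. The same construction gives a three-terminal network in which every cut has capacity at least one while no two terminals can exceed an arbitrarily small key rate.

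## I. Introduction

Chou and Yener [1] model many-to-one secret-key generation as a coalitional game. For degraded sources, the value of a coalition is a conditional mutual information. It therefore adds over independent batches of observations, and this underlies their interpretation of Shapley's additivity axiom. For non-degraded sources and two-way communication, even the value of a single agent is the secret-key capacity of Maurer [2] and Ahlswede and Csiszár [3], for which only bounds are known in general [4], [5].

We ask which laws this capacity obeys when independent sources are combined. Running protocols side by side shows that it is superadditive, and repeating a source multiplies its capacity. We show that there are essentially no other laws.

Prettico and Acín [6] gave evidence of non-additivity, conditional on certain sources having zero capacity. Pauwels, Gisin and Renner [7] recently proved that bipartite bound information exists, and left its activation open. Activation is known with more than two legitimate parties [8], where zero capacity is certified by a cut, and for quantum channels [9]. A related locking effect for quantum states appears in [10]. Our sources are classical, and our main theorem has two legitimate parties.

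We make three contributions. (i) We characterize the closure of the set of capacity functions of any number of independent sources (Theorem 1). (ii) We deduce a characterization of the associated games, and an impossibility result for formulas built from additive quantities (Corollaries 1–3). (iii) We show that cut-set bounds fail by an unbounded factor for a coalition of two agents (Theorem 2). The small capacities in our examples are arbitrarily small, but are not proved to vanish. We do not settle whether two sources of exactly zero capacity can yield a key.

Section II defines the problem and Section III analyzes the game. Section IV gives the sources and the coding scheme, and Section V proves the converse. Section VI treats three terminals, and Section VII concludes.

## II. Problem Statement

*Notation:* Logarithms are in base two, $H_b$ is the binary entropy, $\mathbb N=\{0,1,\dots\}$, and $[\![1,a]\!]=\{1,\dots,a\}$. For a vector $t$ with nonnegative entries, $|t|$ is the sum of its entries.

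### A. Secret-key generation model

A source $P$ is a distribution of $(X,Y,Z)$ on finite alphabets. The agent, the base station and the eavesdropper observe $X$, $Y$ and $Z$, respectively. In the model of [1], $Z$ is the observation of the agents outside the coalition. In the product $P\otimes P'$, each party receives its component of two independent sources.

**Definition 1.** In a strategy of length $n$, the agent and the base station observe $X^n$ and $Y^n$ from $P^{\otimes n}$ and have independent local randomness. They exchange public messages in finitely many rounds, with finite-valued transcript $A$, and then output $K$ and $\widehat K$ in a finite set $\mathcal K$.

**Definition 2.** A rate $R$ is achievable if there is a sequence of strategies with
$$\tfrac1n\log|\mathcal K|\to R,\qquad \mathbb P[K\ne\widehat K]\to0,\qquad \log|\mathcal K|-H(K|Z^nA)\to0 .$$
The capacity $C(P)$ is the supremum of achievable rates.

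We use the following standard bounds [2], [3], which hold under strong secrecy [11]. For any strategy of length $n$,
$$\tfrac1n\big[H(K|Z^nA)-H(K|Y^nA)\big]\le C(P)\le I(X;Y).\tag{1}$$
The lower bound is the one-way bound for the source $(K,Y^nA,Z^nA)$.

### B. The game of independent batches

Let $P_1,\dots,P_B$ be sources. Their *profile* and their *game* are
$$\varphi(t)\triangleq C\Big(\bigotimes_{b=1}^BP_b^{\otimes t_b}\Big),\quad t\in\mathbb N^B,\qquad\quad v(\mathcal S)\triangleq C\Big(\bigotimes_{b\in\mathcal S}P_b\Big),\quad \mathcal S\subseteq[\![1,B]\!].$$
The players of this game are the batches. A game is *totally balanced* if its restriction to every nonempty coalition has a nonempty core. These are the market games of Shapley and Shubik [12].

## III. Game Analysis

### A. Characterization of the profiles

Let $\mathfrak F_B$ be the set of continuous concave functions $g:\mathbb R_+^B\to\mathbb R_+$ such that $g(\lambda t)=\lambda g(t)$ for all $\lambda\ge0$. For $\lambda\in(0,1]$, the *dilution* $P^{[\lambda]}$ emits a sample of $P$ with probability $\lambda$, and otherwise gives every party a blank symbol.

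**Proposition 1.** Every profile extends to a function in $\mathfrak F_B$. Diluting all the sources by $\lambda$ multiplies the profile by $\lambda$.

*Proof.* By Definition 2, $\varphi(t+t')\ge\varphi(t)+\varphi(t')$ and $\varphi(at)=a\varphi(t)$ for $a\in\mathbb N$. A strategy for $P\otimes P'$ can be run on $P'$ alone if the agent draws the samples of $P$ and announces them. This lowers the eavesdropper's equivocation by at most $n\log|\mathcal X\times\mathcal Y|$, where $\mathcal X,\mathcal Y$ are the alphabets of $P$. By (1) and Fano's inequality,
$$0\le C(P\otimes P')-C(P')\le\log|\mathcal X\times\mathcal Y| .$$
Hence $\varphi$ is Lipschitz. It extends to rational vectors by homogeneity and to real vectors by continuity. The extension is superadditive and homogeneous, hence concave.

Fix $\eta>0$. Except with exponentially small probability, $n$ samples of $P^{[\lambda]}$ contain between $(\lambda-\eta)n$ and $(\lambda+\eta)n$ samples of $P$, at positions known to all. These positions can also be simulated with public randomness. Letting $\eta\to0$ proves the second claim. ∎

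Our main result is the converse.

**Theorem 1.** For every $B\ge1$, $g\in\mathfrak F_B$ and $\delta>0$, there are finite sources $P_1,\dots,P_B$ such that
$$\Big|\,C\Big(\bigotimes_{b=1}^BP_b^{\otimes t_b}\Big)-g(t)\Big|\le\delta|t|\qquad\text{for all }t\in\mathbb N^B .$$

It follows from the existence of any number of sources that are nearly perfect complements.

**Proposition 2.** For all integers $L\ge1$ and $T\ge16$, there are $G\ge1$ and finite sources $Q_0,\dots,Q_L$ such that, for all $t\in\mathbb N^{L+1}$,
$$\Big(1-\frac7T\Big)\min_{0\le l\le L}t_l\;\le\;\frac1G\,C\Big(\bigotimes_{l=0}^LQ_l^{\otimes t_l}\Big)\;\le\;\min_{0\le l\le L}t_l+\frac{43}{T}|t| .\tag{2}$$

*Proof.* See Sections IV and V. ∎

*Proof of Theorem 1.* At each point of the simplex $\{|t|=1\}$, concavity and continuity give a linear majorant of $g$ that exceeds $g$ by less than $\delta/4$ at that point. Its coefficients are nonnegative because $g\ge0$. By compactness, the minimum of finitely many of these majorants is within $\delta/4$ of $g$ on the simplex. Round their coefficients up to multiples of $1/D$, for an integer $D\ge4/\delta$. We obtain $L\ge1$ and $a_{lb}\in\mathbb N$ such that
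$$\Big|\frac1D\min_{0\le l\le L}\sum_ba_{lb}t_b-g(t)\Big|\le\frac\delta2|t| .$$
Let $P_b$ be $\bigotimes_lQ_l^{\otimes a_{lb}}$ diluted by $1/(DG)$. Propositions 1 and 2 give the result once $43(L+1)\max_{l,b}a_{lb}\le\delta DT/2$. ∎

### B. Consequences

**Corollary 1.** The closure of the set of games of $B$ independent sources is the set of nonnegative totally balanced games on $B$ players.

*Proof.* Restrict $\varphi$ to the coordinates in $\mathcal S$ and take a supergradient at the all-one vector. By homogeneity, it lies in the core of the restricted game. Total balancedness is preserved under limits because core allocations are bounded.

Conversely, let $v\ge0$ be totally balanced. Following [13], choose a core allocation for each restriction to a set $\mathcal S$, and extend it by the value $\max v$ outside $\mathcal S$. The minimum of the resulting linear functions belongs to $\mathfrak F_B$ and equals $v$ on indicator vectors. Apply Theorem 1. ∎

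**Example 1.** The function $g(t)=\min(t_1,t_2+t_3)$ gives a game with Shapley value $(2/3,1/6,1/6)$. Coalition $\{1,2\}$ receives $5/6$ but is worth $1$. Thus the game of independent batches always has a nonempty core, but its Shapley value can lie outside the core. In particular, it need not be convex.

**Corollary 2.** Let $\mathbb A$ be an upward-closed family of nonempty subsets of $[\![1,B]\!]$, and let $\delta\in(0,1)$. There are sources with $v(\mathcal S)\ge1$ for $\mathcal S\in\mathbb A$ and $v(\mathcal S)\le\delta$ otherwise.

*Proof.* Apply Theorem 1 with accuracy $\delta/B$ to $g(t)=2\min_{\mathcal T}\sum_{b\in\mathcal T}t_b$, where $\mathcal T$ ranges over the sets that meet every member of $\mathbb A$. If $\mathcal S\notin\mathbb A$, then its complement is such a set. ∎

Call a real function $f$ of sources *additive* if $f(P\otimes P')=f(P)+f(P')$. Entropies, conditional mutual informations and Wyner's common information [14] are examples. We assume neither continuity nor computability.

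**Corollary 3.** For any additive $f_1,\dots,f_d$ and any $\delta\in(0,1)$, there are sources $P,P'$ such that
$$\max_i|f_i(P)-f_i(P')|\le\delta,\qquad C(P)\ge1,\qquad C(P')\le\delta\,C(P).$$

*Proof.* Apply Theorem 1 with $B=d+2$, $g(t)=2\min_bt_b$ and accuracy $\delta/B$. The integer vectors with zero sum form a lattice of rank $d+1$. By the pigeonhole principle, it contains $w\ne0$ with $|\sum_bw_bf_i(P_b)|\le\delta$ for all $i$. Put $a=-\min_bw_b\ge1$, and let $P$ and $P'$ have multiplicities $(a,\dots,a)$ and $(a,\dots,a)+w$. Both vectors have sum $aB$, and the second has a zero entry. Hence $C(P)\ge a$ and $C(P')\le\delta a$. ∎

## IV. How to Construct Complementary Sources

We call $Q_0$ a *lock* and $Q_1,\dots,Q_L$ *pads*. A lock yields about $G$ key bits if the parties learn its combination while keeping two long strings hidden. The combination has $L$ parts, and pad $l$ computes part $l$. The other pads cannot replace it: those of larger index have too little mutual information, and those of smaller index have too little entropy. The trade-off between these two resources is in the spirit of the tension region of [15].

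### A. Definition of the sources

For $l\in[\![1,L]\!]$, set
$$k_l=T^{L-l+1},\qquad \kappa=\sum_lk_l,\qquad G=T2^\kappa,\qquad N_l=GT^{L+l},\qquad N=\sum_lN_l .$$
Also set
$$\epsilon=2^{-T},\qquad p=\frac{\epsilon}{1+\epsilon},\qquad m=\frac{2G}{\epsilon},\qquad \beta=mT .$$
The last parameter $M$ is a large multiple of $\beta$, fixed in Section V-B as a function of $L$ and $T$. Let $\mathbb F_l$ be the field with $2^{k_l}$ elements, and let $\mathcal C=\prod_l\mathbb F_l$, so that $|\mathcal C|=2^\kappa$.

*1) Pad $Q_l$.* Draw $x',y'\in\mathbb F_l^{N_l/k_l}$ and $a\in\mathbb F_l$ independently and uniformly. The agent observes $(x',a)$. The base station observes $(y',a')$, where $a'=\langle x',y'\rangle+a$. The eavesdropper observes nothing. The two observations have mutual information $k_l$.

*2) Lock $Q_0$.* Draw the following independently.

- Uniform vectors $x^{(l)},y^{(l)}\in\mathbb F_l^{N_l/k_l}$ for $l\in[\![1,L]\!]$. They form $N$-bit strings $x$ and $y$, and we write $w=(x,y)$.
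- A uniform $u\in\{0,1\}^m$, and the output $u'$ of a binary symmetric channel with input $u$ and crossover probability $p$.
- Uniform $r_\sigma,s_\sigma\in\{0,1\}^M$ and uniform invertible binary $M\times M$ matrices $D_\sigma,D'_\sigma$, for each $\sigma\in\mathcal C$.
- A uniform binary $(m+2N)\times(m+2N)$ matrix $\Theta$.

The agent observes $(x,u,(r_\sigma)_\sigma)$ and the base station observes $(y,u',(s_\sigma)_\sigma)$. The *combination* is
$$c\triangleq\big(\langle x^{(l)},y^{(l)}\rangle\big)_{l}\in\mathcal C .$$
View $M$-bit strings as vectors over the field with $2^\beta$ elements, and let $\Phi=\langle r_c,s_c\rangle$. Split $\Phi$ into $m$ groups of $T$ bits. The *erasure pattern* $e\in\{0,1\}^m$ has $e_i=1$ exactly when group $i$ is zero.

The eavesdropper observes $c$, $e$, all the matrices, and:

- **(Z1)** the pair $(u_i,u'_i)$ for each $i$ with $e_i=0$;
- **(Z2)** the hash $h$ formed by the first $|e|+2N-G$ bits of $\Theta(u,w)$;
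- **(Z3)** the first $M-m$ bits of $D_\sigma r_\sigma$ and of $D'_\sigma s_\sigma$, for every $\sigma$;
- **(Z4)** the last $m$ bits of each of these two strings, added to $u$ modulo two, for every $\sigma\ne c$.

Informally, (Z1) makes $u$ useless unless the parties compute $e$. By (Z3) and (Z4), trying a wrong combination discloses $u$. By (Z2), disclosing much of $w$ in order to find $c$ also discloses $u$.

If $r_c\ne0$, then $|e|$ is binomial with mean $2G$, and otherwise $|e|=m$. Since $(G-z)^+\le(z-2G)^2/(4G)$, we have $\mathbb E(G-|e|)^+\le1/2$. Also $\mathbb E|e|\le3G$. Given $(u,w,e)$, the expected number of other values of $w$ with the same hash is at most $2^{G-|e|}$. Therefore
$$H(w|u,e,h,\Theta)\le\mathbb E\log\big(1+2^{G-|e|}\big)\le2 .\tag{3}$$

### B. Coding scheme

Take one lock and one pad of each type. The first two steps are Beaver's multiplication protocol [16].

1. For each $l$, the agent announces $\xi=x^{(l)}+x'$ and the base station announces $\zeta=y^{(l)}+y'$.
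2. They announce $\langle x^{(l)},\zeta\rangle+a$ and $\langle\xi,y'\rangle+a'$, respectively. In characteristic two, these values add up to $\langle x^{(l)},y^{(l)}\rangle$. Both parties now know $c$.
3. They announce $r_c$ and $s_c$ and compute $e$. The agent outputs $U=(u_i)_{i:e_i=1}$.

### C. Coding scheme analysis

Given $c$, the messages of Steps 1 and 2 are independent of the lock. For $\sigma\ne c$, the observations (Z3) and (Z4) form uniform strings, independent of $(w,u,u',r_c,s_c)$. Let $V_0$ consist of $c$, $r_c$, $s_c$, $\Theta$ and (Z1). Then
$$
\begin{aligned}
H(U|ZA)=H(U|V_0h)&\ge H(Uw|V_0)-H(h|V_0)-H(w|UV_0h)\\
&\ge(\mathbb E|e|+2N-\kappa)-(\mathbb E|e|+2N-G)-2\\
&\ge G-G/T,
\end{aligned}
$$
where we used (3) and $\kappa+2\le2^\kappa$. Moreover, $H_b(p)\le(T+2)2^{-T}\le2/T$, so
$$H(U|YA)\le\mathbb E|e|\,H_b(p)\le6G/T .$$
By (1), $C(Q_0\otimes\dots\otimes Q_L)\ge G(1-7/T)$. Superadditivity gives the lower bound in (2).

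## V. Converse

We need two lemmas. The first is a form of the inner-product bound of Lindsey and of Chor and Goldreich [17]. The second adapts the density-restoring argument of query-to-communication lifting [18], and adds the fact that the selected strings can be recovered from their hashes.

**Lemma 1.** Let $\mu,\nu$ be distributions on $d$-bit strings, viewed as vectors over a field with $2^k$ elements. Call a string *light* for a distribution if its probability is at most $2^{-3d/4}$.

(a) For every field element $\gamma$,
$$\Big|\sum_{x,y\text{ light}}\mu(x)\nu(y)\big(\mathbb 1\{\langle x,y\rangle=\gamma\}-2^{-k}\big)\Big|\le2^{-d/4}.$$

(b) Under $\mu\otimes\nu$, the total variation distance between $\langle x,y\rangle$ and a uniform element is at most
$$\frac4d\big(2d-H(\mu)-H(\nu)+2\big)+2^{k-d/4}.$$

*Proof.* See Appendix A. ∎

**Lemma 2.** Let $r=(r_i)_{i\in\mathcal I}$ be $M$-bit strings jointly distributed with $A$. Let $(D_i)_{i\in\mathcal I}$ be independent uniform invertible matrices, independent of $(r,A)$. Let $\Sigma$ consist of these matrices and the first $M-m$ bits of each $D_ir_i$. There is a set $\mathcal E\subseteq\mathcal I$, which is a function of $(A,r)$, such that
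$$H(\mathcal E,r_{\mathcal E}|A\Sigma)\le2|\mathcal I|+2,\tag{4}$$
$$M\,\mathbb E|\mathcal E^c|-H(r_{\mathcal E^c}|A\mathcal E)\le(m+1)|\mathcal I| .\tag{5}$$

*Proof.* See Appendix B. ∎

Fix $t\ne0$ and a sequence of strategies as in Definition 2. A strategy of length $n$ uses $n_l=nt_l$ copies of $Q_l$. Write $\bar n=n|t|$, index the locks by $j\in[\![1,n_0]\!]$, and let $V=(Z^n,A)$ be the eavesdropper's view.

Let $\Omega_{\rm a}$ consist of $K$ and all the agent's observations except the strings $r_{j,\sigma}$. Define $\Omega_{\rm b}$ in the same way for the base station, and let $\Omega=(\Omega_{\rm a},\Omega_{\rm b})$. The upper bound in (1) gives $\log|\mathcal K|\le(m+\kappa+1)\bar n$ for large $n$. Hence $H(\Omega)\le\alpha_0\bar n$ for a constant $\alpha_0$ that depends only on $L$ and $T$, and not on $M$.

### A. Open and closed locks

Apply Lemma 2 to $(r_{j,\sigma})$ and to $(s_{j,\sigma})$, with $\mathcal I=[\![1,n_0]\!]\times\mathcal C$. This gives sets $\mathcal E_r$ and $\mathcal E_s$. Each party can compute its own set, so
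$$A^+\triangleq(A,\mathcal E_r,\mathcal E_s)$$
is again the transcript of a public discussion. In particular, the conditional probability of $(A^+,K,\widehat K)$ given the observations is a product of one factor for each party. We refer to this as the *rectangle property*.

Say that $\sigma$ is *tried* on lock $j$ if $(j,\sigma)\in\mathcal E_r\cup\mathcal E_s$. Define:

- $\mathcal N$, the locks on which nothing is tried, and $\mathcal O$, the other locks;
- $\mathcal O_1\subseteq\mathcal O$, the locks on which exactly one value, denoted by $\sigma_j$, is tried;
- $\mathcal G=\{j\in\mathcal O_1:\sigma_j=c_j\}$.

The sets $\mathcal N,\mathcal O,\mathcal O_1$ and the values $\sigma_j$ are functions of $A^+$.

### B. Closed locks create almost no dependence

For $j\in\mathcal N$, let $\rho_j=r_{j,c_j}$ and $\rho'_j=s_{j,c_j}$. The combinations are functions of $\Omega$. By the rectangle property, $\rho$ and $\rho'$ are independent given $(A^+,\Omega)$.

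Consider the entropy deficiency on the left of (5). Further conditioning increases it by at most the entropy of the added variables, and passing to a subcollection does not increase it. Thus
$$M\,\mathbb E|\mathcal N|-H(\rho|A^+\Omega)\le(m+2)2^\kappa n_0+H(\Omega)\le\alpha_1\bar n,\tag{6}$$
where $\alpha_1$ depends only on $L$ and $T$. The same bound holds for $\rho'$.

Process $j\in\mathcal N$ in increasing order. Given $(A^+,\Omega,\rho_{<j},\rho'_{<j})$, the strings $\rho_j$ and $\rho'_j$ are still independent. Under this conditioning, use fresh randomness to couple $\Phi_j=\langle\rho_j,\rho'_j\rangle$ maximally with a uniform element $\widetilde\Phi_j$. For $j\in\mathcal O$, draw $\widetilde\Phi_j$ uniformly and independently. Then the $\widetilde\Phi_j$ are i.i.d., uniform, and independent of $(A^+,\Omega)$. By Lemma 1(b), the chain rule and (6),
$$\mathbb E\big|\{j\in\mathcal N:\widetilde\Phi_j\ne\Phi_j\}\big|\le\Big(\frac{8(\alpha_1+1)}M+2^{\beta-M/4}\Big)\bar n\le\frac{\bar n}{2m},\tag{7}$$
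where we now fix $M$ large enough for the last inequality.

Let $\tilde e_j$ be the erasure pattern defined by $\widetilde\Phi_j$. For $j\in\mathcal N$ and $i\in[\![1,m]\!]$, put
$$J_{j,i}=\begin{cases}u_{j,i}&\text{if }\tilde e_{j,i}=0\text{ and }u_{j,i}=u'_{j,i},\\ \bot&\text{otherwise.}\end{cases}$$
This is the degradation of Maurer and Wolf [4]. Because $(1-p)\epsilon=p$, all four pairs $(u_{j,i},u'_{j,i})$ have the same joint probability with $\bot$ under the source law. Each of the other two values of $J_{j,i}$ determines the pair. Hence $J_j$ makes $u_j$ and $u'_j$ conditionally independent under the source law.

Define
$$V^+\triangleq(V,A^+,r_{\mathcal E_r},s_{\mathcal E_s},J_{\mathcal N}).$$
When $\widetilde\Phi_j=\Phi_j$, the eavesdropper can compute $J_j$ from (Z1). Listing the other locks takes $n_0$ bits, and each missing $J_j$ takes at most $2m$ bits. By (4) and (7),
$$H(V^+|V)\le(4\cdot2^\kappa+2)\bar n+4 .\tag{8}$$

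Next, let $\Gamma\triangleq(A^+,J_{\mathcal N},u_{\mathcal O})$. Let $\Lambda_l$ be the agent's observations from all pads of types $1,\dots,l-1$. We claim that, for every $l\in[\![1,L]\!]$,
$$I(\Omega_{\rm a};\Omega_{\rm b}|\Gamma\Lambda_l)\le\sum_{i\ge l}k_in_i .\tag{9}$$

To see this, replace each pad of type $i\ge l$ by the product of its marginals. Keep the same functions for the messages, the keys, $\mathcal E_r$ and $\mathcal E_s$, extended arbitrarily outside their original supports. Draw $\widetilde\Phi$ independently and uniformly. By data processing, the divergence of the original law of $(\Omega,\Gamma)$ from the new law is at most $\sum_{i\ge l}k_in_i$.

Under the new law, $\Omega_{\rm a}$ and $\Omega_{\rm b}$ are independent given $(\Gamma,\Lambda_l)$. Indeed, the transcript factors by the rectangle property, each closed lock factors given $J_j$, each open lock factors given $u_j$, and the remaining pads factor given $\Lambda_l$. Conditional mutual information is at most the divergence from any conditionally independent law, which proves (9).

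Taking $l=1$ and using Fano's inequality,
$$H(K|\Gamma)\le I(K;\widehat K|\Gamma)+H(K|\widehat K)\le\kappa\bar n+o(n).\tag{10}$$

### C. Decoding the open locks

For $j\in\mathcal O_1$, write $w_{<j}=(w_i)_{i\in\mathcal O_1,\,i<j}$, and let $\pi_j$ be the conditional distribution of $w_j$ given $(\Gamma,w_{<j})$. Define the set of *hard* locks
$$\mathcal H\triangleq\{j\in\mathcal G:\pi_j(w_j)\le2^{G-2N}\}.$$
We show that
$$H(u_{\mathcal O}|V^+)\le G\,\mathbb E|\mathcal H|+4n_0 .\tag{11}$$

If $j\in\mathcal O\setminus\mathcal G$, then a wrong combination was tried, so $u_j$ is a function of $V^+$ by (Z4). Give the eavesdropper three more items:

- $w_j$ for $j\in\mathcal O_1\setminus\mathcal G$, which has conditional entropy at most $2n_0$ by (3);
- the set $\mathcal H$, which takes $n_0$ bits;
- the first $G$ bits of $w_j$ for $j\in\mathcal H$, which take $G\,\mathbb E|\mathcal H|$ bits.

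Call $(\tilde u_j,\tilde w_j)_{j\in\mathcal G}$ a *candidate* if it meets three conditions.

1. Each $\tilde u_j$ agrees with $u_j$ outside the erasures of $e_j$.
2. For $j\in\mathcal H$, the first $G$ bits of $\tilde w_j$ are the disclosed ones.
3. For $j\in\mathcal G\setminus\mathcal H$, we have $\tilde\pi_j(\tilde w_j)>2^{G-2N}$. Here $\tilde\pi_j$ is $\pi_j$ with the candidate substituted in $(\Gamma,w_{<j})$, and is zero if that conditioning value has probability zero.

The true value is a candidate. Consider the candidates that differ from it exactly on $\mathcal D\subseteq\mathcal G$. There are at most $\prod_{j\in\mathcal D}2^{|e_j|}$ choices of $\tilde u$, and each fixes the substituted value of $\Gamma$. Then choose $\tilde w_j$ for $j\in\mathcal D$ in increasing order. By condition 2 or 3, each has at most $2^{2N-G}$ possible values.

The matrices $\Theta_j$ are independent of the true value and of all the variables that define the candidates. Each of these candidates therefore matches all the hashes (Z2) with probability $\prod_{j\in\mathcal D}2^{-(|e_j|+2N-G)}$. Summing over $\mathcal D$, the expected number of matching candidates is at most $2^{n_0}$. The eavesdropper can list them, so Jensen's inequality bounds her remaining entropy by $n_0$. This proves (11).

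### D. Hard locks need pads of every type

Clearly $|\mathcal H|\le n_0$. We show that, for each $l\in[\![1,L]\!]$,
$$\mathbb E|\mathcal H|\le n_l+37\bar n/T .\tag{12}$$

For $j\in\mathcal O_1$, let $\pi'_j$ be the conditional distribution of $w_j$ given $(\Gamma,\Lambda_l,w_{<j})$. Let $\mu_j$ and $\nu_j$ be its marginals on $x^{(l)}$ and $y^{(l)}$, and put
$$\Delta_j=\log\frac{\pi'_j(w_j)}{\pi_j(w_j)} .$$
Every hard lock falls into one of three cases.

*Case 1: $\Delta_j>N_l/16$.* By the chain rule,
$$\mathbb E\sum_{j\in\mathcal O_1}\Delta_j=I(w_{\mathcal O_1};\Lambda_l|\Gamma)\le H(\Lambda_l)\le\frac{2N_l}T\sum_{1\le i<l}n_i .$$
The negative part of $\Delta_j$ has conditional mean at most $1$, since $(\log z)^+\le z$. By Markov's inequality, the expected number of locks in this case is at most $16(H(\Lambda_l)+n_0)/N_l\le32\bar n/T$.

*Case 2: $\Delta_j\le N_l/16$, and $x_j^{(l)}$ is not light for $\mu_j$ or $y_j^{(l)}$ is not light for $\nu_j$.* The lock is hard and $G\le N_l/16$, so $\pi'_j(w_j)\le2^{N_l/8-2N}$. At most $2\cdot2^{3N_l/4}\cdot2^{2N-N_l}$ values of $w$ have such a component. The expected number of locks in this case is thus at most $2^{1-N_l/8}n_0\le\bar n/T$.

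*Case 3: both components are light.* A hard lock satisfies $c_j=\sigma_j$, so $w_j$ belongs to
$$\mathcal F_j=\big\{w:\ x^{(l)}\text{ and }y^{(l)}\text{ are light, and }\langle x^{(l)},y^{(l)}\rangle=\sigma_j^{(l)}\big\}.$$
The conditioning that defines $\pi'_j$ also fixes $\sigma_j$. By Lemma 1(a), this event has probability at most $2^{-k_l}+2^{-N_l/4}\le2^{1-k_l}$ under the product of the $x$- and $y$-marginals of $\pi'_j$. Data processing gives
$$I_{\pi'_j}(x;y)\ge(k_l-1)\,\pi'_j(\mathcal F_j)-1 .$$
On the other hand, the inequality $I(XX';YY')\ge I(X;Y)+I(X';Y'|XY)$ and (9) give
$$\mathbb E\sum_{j\in\mathcal O_1}I_{\pi'_j}(x;y)\le I(x_{\mathcal O_1};y_{\mathcal O_1}|\Gamma\Lambda_l)\le\sum_{i\ge l}k_in_i .$$
Since $k_l\ge T$, and $k_i\le k_l/T$ for $i>l$, the expected number of locks in this case is at most
$$\frac{n_0+\sum_{i\ge l}k_in_i}{k_l-1}\le\Big(1+\frac2T\Big)\Big(n_l+\frac{\bar n}T\Big)\le n_l+\frac{4\bar n}T .$$
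Adding the three cases proves (12).

Finally, $\Gamma$ is a function of $(V^+,u_{\mathcal O})$. By (8), (10), (11) and (12),
$$
\begin{aligned}
H(K|V)&\le H(V^+|V)+H(u_{\mathcal O}|V^+)+H(K|\Gamma)\\
&\le G\min_{0\le l\le L}n_l+\frac{37G}T\bar n+(4\cdot2^\kappa+6+\kappa)\bar n+o(n)\\
&\le G\min_{0\le l\le L}n_l+\frac{43G}T\bar n+o(n),
\end{aligned}
$$
where we used $2^\kappa=G/T$. Dividing by $n$ proves the upper bound in (2) and completes the proof of Proposition 2.

## VI. Extension to Three Terminals

Consider a base station, two agents and an eavesdropper. All three terminals may take part in the discussion. Without eavesdropper side information, the key capacity between two terminals, helped by the third, is the smaller of the capacities of the two cuts that separate them [19]. With side information, the cuts do not even give an approximation.

**Theorem 2.** For every $\delta>0$, there is a finite three-terminal source with both of the following properties.

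1. If any two terminals pool their observations, their secret-key capacity with the third terminal is at least $1$.
2. Without pooling, no two terminals can generate a key at a rate above $\delta$, even with the help of the third.

In particular, the coalition of the two agents has value at most $2\delta$.

*Proof.* Take $L=1$, use no pads, and index the terminals modulo three. In a lock of type $i$, give $(x,u,(r_\sigma))$ to terminal $i$, give $y$ to terminal $i+1$, and give $(u',(s_\sigma))$ to terminal $i+2$. Take the product of the three types.

If terminals $i$ and $i+1$ pool their observations, they can announce the combination of the lock of type $i$ and go directly to Step 3 of the coding scheme. By Section IV-C, they achieve rate $G(1-7/T)$.

For the converse, follow Section V with $n_0=\bar n=3n$ and $n_1=0$. Three changes are needed.

First, apply Lemma 2 once per terminal, to all the $M$-bit strings it holds. The total number of strings is unchanged, so (8) holds with the additive constant $6$ in place of $4$.

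Second, $\Omega$ now has three components. Its entropy per lock is still bounded independently of $M$, by (1) applied to a cut. Given $(A^+,\Omega)$, the strings of distinct terminals are mutually independent. Since $\rho_j$ and $\rho'_j$ belong to distinct terminals, (7) holds for large $M$.

Third, there are no pads, so the three components of $\Omega$ are mutually independent given $\Gamma$. This gives (10). It also gives $I_{\pi'_j}(x;y)=0$, because $x_j$ and $y_j$ belong to distinct terminals.

The rest of the proof is unchanged, so every key rate is at most $129G/T$. The dilution argument of Proposition 1 applies equally to three terminals. Dilute by $2/G$ and take $T\ge\max(16,258/\delta)$. ∎

## VII. Concluding Remarks

For degraded sources, each batch of observations has a value of its own. For general sources, the batches can complement one another in every way that a market game allows, and any finite list of additive measures misses some of these effects.

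Our converse loses a number of bits per lock that is negligible relative to $G$, but positive. It therefore characterizes the closure of the set of profiles, and not the set itself. Whether a profile can vanish exactly on the coordinate axes and be positive between them remains open.

## Appendix A: Proof of Lemma 1

Let $\mu',\nu'$ be the restrictions of $\mu,\nu$ to light strings. Each has Euclidean norm at most $2^{-3d/8}$. For a nontrivial additive character $\chi$, the matrix $\chi(\langle x,y\rangle)$ has orthogonal rows, so its operator norm is $2^{d/2}$. Hence
$$\Big|\sum_{x,y}\mu'(x)\nu'(y)\chi(\langle x,y\rangle)\Big|\le2^{-d/4}.$$
Fourier inversion gives (a).

At most $2^{3d/4}$ strings are not light. If they have total probability $q$ under $\mu$, then $H(\mu)\le1+d-qd/4$, that is, $q\le4(d-H(\mu)+1)/d$. The corresponding probability $q'$ under $\nu$ satisfies the analogous bound. Summing (a) over $\gamma$ bounds the total variation distance by $q+q'+2^{k-d/4}$, which gives (b). ∎

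## Appendix B: Proof of Lemma 2

Put $\ell=M-m$. For a fixed $\mathcal S\subseteq\mathcal I$, let $P_{\mathcal S}$ be the conditional distribution of $r_{\mathcal S}$ given $A$, with $P_\emptyset=1$. Let $\mathcal E$ maximize $2^{\ell|\mathcal S|}P_{\mathcal S}(r_{\mathcal S})$ over $\mathcal S$, with ties broken by a fixed rule.

Given $(A,\Sigma,\mathcal E)$, list the values of $r_{\mathcal E}$ consistent with $\Sigma$ in nonincreasing order of $P_{\mathcal E}$. Fix $(A,r)$ and $\mathcal D\subseteq\mathcal E$. By maximality, the number of values that differ from $r_{\mathcal E}$ exactly on $\mathcal D$ and are at least as probable is at most
$$\frac{P_{\mathcal E\setminus\mathcal D}(r_{\mathcal E\setminus\mathcal D})}{P_{\mathcal E}(r_{\mathcal E})}\le2^{\ell|\mathcal D|}.$$
Each is consistent with $\Sigma$ with probability $\big(\frac{2^m-1}{2^M-1}\big)^{|\mathcal D|}\le2^{-\ell|\mathcal D|}$. The expected position of the true value in the list is therefore at most $2^{|\mathcal I|}$. A positive integer random variable with mean $z$ has entropy at most $\log z+2$. Adding $H(\mathcal E)\le|\mathcal I|$ gives (4).

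Comparing $\mathcal E$ with $\mathcal I$ gives $P_{\mathcal I}(r)\le2^{-\ell|\mathcal E^c|}P_{\mathcal E}(r_{\mathcal E})$. Since cross-entropy is at least entropy,
$$H(r|A)\ge\ell\,\mathbb E|\mathcal E^c|+H(r_{\mathcal E}|A\mathcal E).$$
We also have
$$H(r|A)\le|\mathcal I|+H(r_{\mathcal E}|A\mathcal E)+H(r_{\mathcal E^c}|A\mathcal E).$$
Together these give (5). ∎
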